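\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ext}{Ext}
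\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Or}{or}

\title{Orientations on quasi-projective Calabi--Yau 4-folds\\ via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a quasi-projective Calabi--Yau 4-fold and $O^\omega\to\M_X$ the orientation bundle on its moduli stack of compactly supported perfect complexes. We give a short proof of Bojko's theorem that $O^\omega$ is trivializable under the compactly supported Joyce--Upmeier condition. The monodromy of $O^\omega$ along a loop $(E_s)_{s\in S^1}$ is the parity of the degree of $\det R\Hom(E_s,E_t)$ on the torus $S^1\times S^1$, and Riemann--Roch evaluates this parity as $\int_X\bar v\cup\Sq^2\bar v$. No gauge theory or bordism is involved. The same calculation identifies $O^\omega$ with the gauge-theoretic orientation bundle, and a direct Hodge-theoretic construction makes the identification canonical. Orientability for stable pairs and Hilbert schemes also follows.
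\end{abstract}

\section{Introduction}

\subsection{Background and results}

The virtual classes of Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT}, which count sheaves on a Calabi--Yau 4-fold $X$, depend on an orientation. Serre duality puts a non-degenerate quadratic form on the line $\det R\Hom(E,E)$ of each compactly supported perfect complex $E$. The two vectors of square $1$ form the fibre of a $\Z_2$-bundle $O^\omega$ on the moduli stack $\M_X$, and an orientation is a section of this bundle.

Throughout, $X$ is a smooth quasi-projective complex 4-fold with a nowhere vanishing algebraic $4$-form $\Omega$. Orientations are known to exist under the following condition, which makes sense for any oriented $8$-manifold.

\begin{assumption}\label{ass}
Every $v\in H^3_{\cs}(X,\Z)$, with reduction $\bar v$ modulo $2$, satisfies $\int_X\bar v\cup\Sq^2\bar v=0$.
\end{assumption}

The earlier proofs have two stages: they transfer the question to gauge theory or $KO$-theory, and then answer it by bordism. For projective $X$, the transfer is due to Cao--Gross--Joyce \cite{CGJ}, following Cao--Leung \cite{CL}. The second stage is carried out in the monograph of Joyce--Upmeier \cite{JU}, who found the condition by computing spin bordism groups of classifying spaces. Bojko \cite{Bo} reduced the quasi-projective case to \cite{JU}, using pairs of complexes on a compactification, group completion, and excision for complex pseudo-differential operators. Karpov \cite{Ka}, to whom the compactly supported form of the condition is due, gave another proof by $KO$-theoretic pushforwards and compactly supported bordism categories. He also treats analytic 4-folds and canonical orientations, and shows that the assumption cannot be dropped.

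Our proof of orientability needs neither stage. The line $\det R\Hom(E,E)$ is the value on the diagonal of $\det R\Hom(E,F)$, and Serre duality exchanges $E$ and $F$. This symmetry turns the monodromy of $O^\omega$ into the parity of an \emph{integer}, the degree of a line bundle on a torus. An integer can be computed in rational cohomology.

The closest precedent we know is the construction of square roots on 3-folds by Nekrasov--Okounkov \cite[\S6.1]{NO}, which also restricts a line bundle with a symmetry from $M\times M$ to the diagonal. In dimension $4$, the same line bundle is used in \cite{CGJ,Bo} to study direct sums. Our Lemma \ref{torus} is a case of the classical congruence between the degree of a Real line bundle on a real curve and $w_1$ of its real part; see for example \cite{BHH}.

\subsection{Content of sections and main theorems}

Let $Y$ be a smooth projective compactification of $X$ by a strict normal crossing divisor $D$. In \S\ref{sec:def} we recall the associated closed spin manifold $N\supset X$ (the double, written $\tilde Y$ in \cite{Bo}), the gauge-theoretic orientation bundle $O^{\cs}$ on the classifying space $\cC^{\cs}_X$ of $K^0_{\cs}(X)$, and the map $\Gamma^{\cs}:\M_X^{\tp}\to\cC_X^{\cs}$. The following contains \cite[Theorem 1.4]{Bo}.

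\begin{theorem}\label{main}
Let $(X,\Omega)$ be a quasi-projective Calabi--Yau 4-fold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\gamma$ be a loop in $\M_X^{\tp}$, and let $v\in H^3_{\cs}(X,\Z)$ be the second Chern class of its class in $K^{-1}_{\cs}(X)$. The monodromy of $O^\omega$ along $\gamma$ is
\[
\int_X\bar v\cup\Sq^2\bar v\in\Z_2 .
\]
In particular, $O^\omega\to\M_X$ is trivializable if $X$ satisfies Assumption \ref{ass}.
\item For every $Y$ there is an isomorphism $(\Gamma^{\cs})^*O^{\cs}\cong(O^\omega)^{\tp}$.
\item If $N$ satisfies Assumption \ref{ass}, there is a canonical such isomorphism.
\end{enumerate}
\end{theorem}

The hypothesis in (iii) serves only to make $O^{\cs}$, as defined in \cite{Bo}, unique up to canonical isomorphism. We prove three elementary lemmas in \S\ref{sec:tools} and the theorem in \S\ref{sec:proof}. Orientability is settled in \S\ref{sec:i}, and analytic estimates appear only in the proof of (iii).

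In \S\ref{sec:pairs} we apply the same lemmas to the auxiliary bundle $O^{\bowtie}$ of \cite{Bo}, which lives on the stack $\M_{Y,D}$ of pairs of complexes identified along $D$.

\begin{theorem}\label{pairs}
The bundle $(O^{\bowtie})^{\tp}$ is isomorphic to its gauge-theoretic counterpart $\Gamma^*D^{\cC}_O$. If $X$ satisfies Assumption \ref{ass}, then $O^{\bowtie}$ is trivializable, and the moduli spaces of compactly supported stable pairs and the Hilbert schemes of proper subschemes of $X$ are orientable.
\end{theorem}

In \cite[Theorem 1.3]{Bo}, triviality of $O^{\bowtie}$ is proved under the stronger hypothesis that $N$ satisfies Assumption \ref{ass}. That theorem then also selects a preferred isomorphism for $O^{\bowtie}$, which we neither need nor reconstruct. We do not discuss the signs under direct sums of \cite[\S5]{Bo}.

\section*{Notation}
We write $T=S^1\times S^1$ and let $\theta$ generate $H^1(S^1,\Z)$. For an object on $Y\times S$, the subscripts $1,2$ denote its two pullbacks to $Y\times S\times S$, and $\pi$ denotes any projection along $Y$. Monodromies take values in $\Z_2=\{0,1\}$. Determinants are those of Knudsen--Mumford \cite{KM}. Tensor products and commutators of graded objects follow the Koszul sign rule.

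\section{Orientation bundles on non-compact Calabi--Yau 4-folds}\label{sec:def}

\subsection{The algebraic orientation bundle}

A map from an affine scheme $S$ of finite type to $\M_X$ is a perfect complex $E$ on $X\times S$ with support proper over $S$. Equivalently, it is a perfect complex on $Y\times S$ that is acyclic along $D\times S$. It can be represented by a bounded complex of vector bundles.

The topological realization $\M_X^{\tp}$ is the homotopy colimit of the spaces $S^{\an}$ over all such maps \cite[\S3]{Bl}. An \'etale double cover of $S$ has the same sections as its analytification, and $\M_X$ is locally of finite type. So a $\Z_2$-bundle on $\M_X$ is trivializable exactly when it has no monodromy on $\M_X^{\tp}$. Derived structures do not affect $\Z_2$-bundles.

\begin{definition}\label{pairing}
Let $B$ be a space and $L\to B\times B$ a complex line bundle. A \emph{symmetric pairing} on $L$ is a continuous family of non-zero bilinear maps $\phi_{s,t}:L_{s,t}\times L_{t,s}\to\C$ for which the ratio $\phi_{t,s}(w,u)/\phi_{s,t}(u,w)$ is a locally constant function of $(s,t)$. It defines a $\Z_2$-bundle $O(\phi)\to B$ with fibres
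\[
O(\phi)_s=\{u\in L_{s,s}:\phi_{s,s}(u,u)=1\}.
\]
\end{definition}

For a family $E$ over $S$, consider the line bundle
\[
\Sigma=\det R\pi_*(E_1^\vee\otimes E_2)\longrightarrow S\times S .
\]
Serre duality in families and the form $\Omega$ give a pairing $\phi$ on $\Sigma$. At $(s,t)$ it is the determinant of the perfect pairings
\begin{equation}\label{serre}
\Ext^k(E_s,E_t)\times\Ext^{4-k}(E_t,E_s)\to\C,\qquad(a,b)\mapsto\int_X\Omega\wedge\operatorname{tr}(a\circ b).
\end{equation}
The trace is graded cyclic, so the ratio in Definition \ref{pairing} is $\pm1$ at every point. Hence $\phi$ is symmetric. On the diagonal, $\Sigma$ is the determinant of the cotangent complex of the derived moduli stack, and $\phi$ is the form that defines the Borisov--Joyce orientation bundle. Thus, by definition,
\begin{equation}\label{Ophi}
O^\omega|_{S^{\an}}=O(\phi).
\end{equation}

\subsection{The gauge-theoretic orientation bundle}\label{sec:gauge}

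Let $N$ be a closed spin $8$-manifold with real Dirac operator $\slashed D_+$, and put $\cC_N=\operatorname{Map}(N,BU\times\Z)$, with sum map $\mu$. The orientation bundle $O_N\to\cC_N$ of \cite[\S2.4]{JTU} has two defining properties.
\begin{enumerate}[label=(G\arabic*)]
\item On a family of Hermitian vector bundles $V\to N$, it is the orientation bundle of the real determinant line of $\slashed D_+$ twisted by $\mathfrak u(V)$.
\item There is an isomorphism $O_N\boxtimes O_N\cong\mu^*O_N$.
\end{enumerate}
On vector bundles, the isomorphism (G2) comes from the complex orientation of the off-diagonal part of $\mathfrak u(V\oplus V')$. When $O_N$ is trivializable, it is determined up to canonical isomorphism by requiring (G2) to be an associative extension of this one \cite[Proposition 3.5]{CGJ}.

Now let $U\subset X$ be the complement of an open regular neighbourhood of $D$ in $Y$, and let $N=U\cup_{\partial U}(-U)$. If $D$ is empty, take $N=X$. Since $X$ is $U$ with an open collar attached, we regard $X$ as an open spin submanifold of $N$. The bundle $O^{\cs}$ is the pullback of $O_N$ under extension by zero
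\[
\cC^{\cs}_X=\operatorname{Map}_*(X^+,BU\times\Z)\longrightarrow\cC_N .
\]
The map $\Gamma^{\cs}$ sends a complex of vector bundles $(E,d)$ to the difference bundle $(E^{\mathrm{ev}},E^{\mathrm{odd}},d+d^*)$.

\section{Background and three lemmas}\label{sec:tools}

We use the following classical theorems.
\begin{enumerate}[label=(R\arabic*)]
\item \emph{Riemann--Roch} \cite{BFM}. If $Y$ is smooth projective, $B$ is a quasi-projective scheme and $G$ is perfect on $Y\times B$, then $\ch(R\pi_*G)=\int_Y\ch(G)\td(Y)$ in $H^*(B^{\an},\Q)$.
\item \emph{Integrality} \cite{AH}. If $W$ is an even-dimensional spin manifold and $x\in K^0_{\cs}(W)$, then $\int_W\ch(x)\hat A(W)\in\Z$.
\item \emph{Wu's formula}. Chern classes satisfy $\Sq^2\bar c_2=\bar c_3+\bar c_1\bar c_2$.
\end{enumerate}

\subsection{Loops in the moduli stack}

\begin{lemma}\label{loops}
Every loop in $\M_X^{\tp}$ is freely homotopic to the image of a loop in $S^{\an}$, for some affine scheme $S\to\M_X$ of finite type.
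\end{lemma}

\begin{proof}
A loop in the homotopy colimit is homotopic to a cyclic chain of the following kind. There are families $E^{(j)}$ over affine schemes $S_j$ for $j\in\Z/n$, paths from $a_j$ to $b_j$ in $S_j^{\an}$, and isomorphisms $E^{(j)}_{b_j}\cong E^{(j+1)}_{a_{j+1}}$ in the derived category. Inserting a constant family, we may assume that $n$ is even. Replacing $S_j$ by $S_j\times\mathbb A^1$, we may assume that $a_j\ne b_j$.

Glue $S'=\coprod_{j\text{ odd}}S_j$ to $S''=\coprod_{j\text{ even}}S_j$ along the set $S_\circ$ of the $n$ points $b_j=a_{j+1}$. The result is an affine scheme $S$ of finite type. The families $E'$ and $E''$ on the two parts have a common restriction $E_\circ$ to $Y\times S_\circ$. Let $E$ be the homotopy fibre product $E'\times_{E_\circ}E''$ on $Y\times S$.

At a point of $Y\times S_\circ$, represent $E'$ and $E''$ by minimal free complexes over the local rings. Their restrictions are minimal too, so the gluing quasi-isomorphism is an isomorphism of complexes. The termwise fibre product is then a bounded free complex representing $E$. Hence $E$ is perfect and restricts to $E'$ and $E''$. The paths join up to the required loop in $S^{\an}$.
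\end{proof}

\subsection{Symmetric pairings on the torus}

\begin{lemma}\label{torus}
If $\phi$ is a symmetric pairing on $L\to T$, then the monodromy of $O(\phi)\to S^1$ is $\deg L$ modulo $2$.
\end{lemma}

\begin{proof}
The ratio in Definition \ref{pairing} is $1$ on the diagonal, hence on all of $T$. Pull $L$ back to the square $[0,1]^2$. Choose a section $e$ of $O(\phi)$ along the diagonal, and extend it to a nowhere vanishing section of $L$ on the triangle $t\le s$. Extend it to the other triangle by requiring
\begin{equation}\label{unit}
\phi\big(e(s,t),e(t,s)\big)=1 .
\end{equation}
By symmetry, \eqref{unit} holds on the whole square. Define $f,g:[0,1]\to\C^*$ by
\[
e(1,t)=f(t)\,e(0,t),\qquad e(t,1)=g(t)\,e(t,0).
\]
Applying \eqref{unit} at $(1,t)$ and $(0,t)$ gives $fg=1$. As $f$ and $g$ are the clutching functions of $L$,
\[
\pm2\pi i\deg L=[\log f]_0^1-[\log g]_0^1=2[\log f]_0^1 .
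\]
Therefore $e(1,1)/e(0,0)=f(1)g(0)=f(1)/f(0)=(-1)^{\deg L}$.
\end{proof}

\subsection{The Euler form on odd K-theory}

Let $W$ be a spin $8$-manifold. For K-theory classes $x,y$ on $W\times S^1$, at least one of them compactly supported, put
\begin{equation}\label{euler}
\chi_W(x,y)=\int_{W\times T}\ch(x_1^\vee)\ch(y_2)\,\hat A(W).
\end{equation}
This is an integer by (R2). It is unchanged if a class pulled back from $W$ is added to $x$ or $y$, because only terms containing both $\theta_1$ and $\theta_2$ contribute. So we may replace $x\in K^0_{\cs}(W\times S^1)$ by its reduced part
\[
x^\circ=x-x|_{W\times\mathrm{pt}}\in\tilde K^0(W^+\wedge S^1)=K^{-1}_{\cs}(W).
\]
Its Chern classes have the form $c_k(x^\circ)=\theta v_k$ with $v_k\in H^{2k-1}_{\cs}(W,\Z)$. The class $v$ in Theorem \ref{main} is $v_2$.

\begin{lemma}\label{parity}
The form $\chi_W$ is symmetric, and for $x\in K^0_{\cs}(W\times S^1)$,
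\[
\chi_W(x,x)\equiv\int_W\bar v_2\cup\Sq^2\bar v_2\pmod 2 .
\]
\end{lemma}

\begin{proof}
Write $\ch(x^\circ)=\theta\sum a_k$ and $\ch(y^\circ)=\theta\sum b_k$, with $a_k,b_k$ of degree $2k-1$. For a suitable orientation of $T$,
\[
\chi_W(x,y)=\sum_{k,l}(-1)^k\int_Wa_kb_l\,\hat A(W).
\]
The class $\hat A=1+\hat A_1+\hat A_2$ lives in degrees divisible by $4$, so only $k+l=3$ and $k+l=5$ contribute. For these terms $(-1)^ka_kb_l=(-1)^lb_la_k$, which proves symmetry.

The class $z=\det(x^\circ)-1$ has $\ch(z)=\theta a_1$. Hence
\[
\chi_W(x,x)=2\int_Wa_2a_3-2\int_Wa_1(a_4+a_2\hat A_1)=2\int_Wa_2a_3+2\chi_W(z,x),
\]
and the last term is even. Cup products vanish on the suspension $W^+\wedge S^1$. Newton's identities therefore give $a_2=-v_2$ and $a_3=v_3/2$, so $\chi_W(x,x)\equiv\int_Wv_2v_3$. For the same reason (R3) reads $\Sq^2\bar c_2=\bar c_3$. Since $\Sq^2$ commutes with suspension, $\bar v_3=\Sq^2\bar v_2$.
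\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Orientability}\label{sec:i}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{loops}, we may assume that $\gamma$ is a loop in $S^{\an}$ for a family $E$ over $S$. Let
\[
x\in K^0(Y\times S^1,D\times S^1)=K^0_{\cs}(X\times S^1)
\]
be the class of $E$ along $\gamma$. By \eqref{Ophi} and Lemma \ref{torus}, the monodromy is the parity of $\deg(\gamma\times\gamma)^*\Sigma$. Applying (R1) over $S\times S$ and pulling back to $T$ gives
\[
\deg(\gamma\times\gamma)^*\Sigma=\int_{Y\times T}\ch(x_1^\vee)\ch(x_2)\td(Y)=\chi_X(x,x).
\]
The second equality holds because $x$ is supported in $X$, where $\td=e^{c_1/2}\hat A=\hat A$. Now apply Lemma \ref{parity}.
\end{proof}

\subsection{Comparison with gauge theory}

\begin{proposition}\label{gauge}
Let $N$ be a closed spin $8$-manifold and $O_N\to\cC_N$ a $\Z_2$-bundle satisfying \textup{(G1)} and \textup{(G2)}. Its monodromy along a loop of class $x\in K^0(N\times S^1)$ is $\chi_N(x,x)$ modulo $2$.
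\end{proposition}

\begin{proof}
Both quantities are additive in $x$, by (G2) and by the symmetry of $\chi_N$. So we may assume that $x$ is a loop $(V_s)$ of Hermitian bundles. Let $L_{s,t}$ be the complex determinant line of $\slashed D_+$ twisted by $\Hom(V_s,V_t)$. The families index theorem \cite{AS} gives $\deg L=\chi_N(x,x)$.

As $\slashed D_+$ is real, taking adjoints in $\Hom(V_s,V_t)$ induces antilinear maps $\rho:L_{s,t}\to L_{t,s}$ with $\rho^2=1$. Their fixed points on the diagonal form the real determinant line for $i\mathfrak u(V_s)\cong\mathfrak u(V_s)$. Choose a $\rho$-invariant Hermitian metric on $L$. Then $\phi(u,w)=\langle u,\rho w\rangle$ is a symmetric pairing, and $O(\phi)$ consists of the real unit vectors. By (G1), it is the restriction of $O_N$ to the loop, and Lemma \ref{torus} applies.
\end{proof}

Together with Lemma \ref{parity}, this reproves the theorem of Joyce--Upmeier \cite{JU} that $O_N$ is trivializable when $N$ satisfies Assumption \ref{ass}.

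\begin{proof}[Proof of Theorem \ref{main}(ii)]
Extension by zero from $X$ to $N$ preserves \eqref{euler}. So both bundles have monodromy $\chi_X(x,x)$ modulo $2$ along every loop of class $x$, and they are isomorphic.
\end{proof}

\subsection{The canonical isomorphism}\label{sec:can}

Part (ii) leaves a sign undetermined on each connected component. We fix it by identifying the fibres directly. The ingredients are standard: Hodge theory for determinant lines as in \cite{BGS,CL,CGJ}, a large potential as in Callias \cite{Ca} and Witten \cite{Wi}, and a variant of the $2\times2$ excision matrix of \cite[\S7.1]{DK}, which is also used in \cite{Bo}.

Let $P_0$ be a symmetric operator of Dirac type, and let $\delta$ be an odd self-adjoint bundle map with $[P_0,\delta]$ bounded. Expanding the square gives
\begin{equation}\label{est}
\|(P_0+t\delta)u\|^2\ge\|P_0u\|^2+t^2\|\delta u\|^2-Ct\|u\|^2\qquad(t\geq0).
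\end{equation}
For an odd self-adjoint Fredholm operator $P$ commuting with a real structure, $\Or(P)$ denotes the orientation torsor of the real part of the graded determinant $\det\ker P$. In continuous families these torsors form a $\Z_2$-bundle.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
\emph{Step 1: $O_N$ on difference bundles.}
A \emph{cycle} on $N$ is a $\Z_2$-graded Hermitian bundle $V$ with an odd self-adjoint endomorphism $\delta$. It is \emph{degenerate} if $\delta$ is invertible. We use the difference-bundle model of $\cC_N$: the classifying space of the topological category of cycles, whose morphisms are the inclusions $V\subset V\oplus A$ with $A$ degenerate.

Give $V\otimes\bar V$ the endomorphism $\delta\otimes1+1\otimes\bar\delta$, again written $\delta$, and the real structure
\begin{equation}\label{flip}
a\otimes\bar b\longmapsto(-1)^{|a||b|}\,b\otimes\bar a .
\end{equation}
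These commute. Let $P_V=\slashed D+t\delta$, where $\slashed D$ is the full Dirac operator twisted by $V\otimes\bar V$. Transport in $t$ makes $\Or(P_V)$ independent of $t$. The square of $\delta\otimes1+1\otimes\bar\delta$ is $\delta^2\otimes1+1\otimes\bar\delta^2$. So by \eqref{est}, for $t\gg0$, adding a degenerate cycle to $V$ adds an invertible summand to $P_V$ and leaves the kernel unchanged. Thus $V\mapsto\Or(P_V)$ is a $\Z_2$-bundle on $\cC_N$.

This bundle satisfies (G1). The real part of the off-diagonal summand of $P_{V\oplus V'}$ underlies a complex operator. Its complex orientation gives an associative isomorphism (G2) that extends the one on vector bundles. By Proposition \ref{gauge} and the uniqueness recalled in \S\ref{sec:gauge}, the bundle is canonically $O_N$.

\medskip\noindent\emph{Step 2: Hodge theory on $X$.}
Let $(E,d)$ be a bounded complex of vector bundles on $Y$, exact outside a compact set $Z\subset X$. We allow $E$ to vary over a compact subset of some $S^{\an}$. Put $G=E\otimes E^\vee$, with differential again written $d$. Choose a relatively compact neighbourhood $W$ of $Z$ in $X$, and a real function $\beta\in C_c^\infty(W)$ equal to $1$ near $Z$. Choose Hermitian metrics on $E$, $TY$ and $\cO(D)$ over $Y$.

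Give $X$ the metric $|s_D|^{-2}g_Y$, where $s_D$ is the section defining $D$. It is complete, since $\log|s_D|$ is proper with bounded gradient, and smooth forms on $Y$ are bounded in it. On $G$-valued $(0,*)$-forms use the $L^2$ product with density $|\Omega|\,d\mathrm{vol}$, and set
\[
Q=\bar\partial+td,\qquad P=Q+Q^*=(\bar\partial+\bar\partial^*)+t\delta,\qquad\delta=d+d^*,\qquad t\gg0 .
\]
Here we identify $(E,d)$ with $(E,td)$ by $t^k$ in degree $k$. By completeness, compactly supported forms are a core for the maximal extensions of $Q$, $Q^*$ and $P$, and $P$ is self-adjoint \cite[VIII.3]{De}. The map $\delta$ is uniformly invertible on the compact set $Y\setminus W$, so \eqref{est} gives $\|u\|^2\le\|Pu\|^2+C_t\|u|_W\|^2$. By Rellich's lemma, $P$ is Fredholm.

Varying $E$, $t$ or the metrics changes $Q$ by a bounded operator and replaces the inner product by an equivalent one, both norm-continuously. Hence the projection onto the graph of $Q$ is norm-continuous, and so is the resolvent of $P$.

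On $Y\setminus Z$ put $h_0=t^{-1}d^*\delta^{-2}$. The bundle map $[Q,h_0]=1+[\bar\partial,h_0]$ is unipotent and commutes with $Q$. So $h=h_0[Q,h_0]^{-1}$ satisfies $[Q,h]=1$, and
\[
\Pi=1-[Q,(1-\beta)h]
\]
is a bundle map supported in $W$. The homotopy $(1-\beta)h$ preserves three complexes of smooth forms: the Dolbeault complex $\cA(Y)$, the complex $\cA_c$ of forms compactly supported in $X$, and the complex $\cA_{(2)}$ of forms on $X$ with $u,Qu\in L^2$. Thus the inclusions $\cA(Y)\supset\cA_c\subset\cA_{(2)}$ are homotopy equivalences. The Hodge decomposition for $P$ gives
\begin{equation}\label{hodge}
\Ext^*(E,E)\cong\ker P .
\end{equation}

We check that the determinant of \eqref{hodge} is continuous in families, up to positive factors. Represent $R\pi_*G$ by a bounded complex $R$ of vector bundles on $S$, with a quasi-isomorphism to the \v Cech complex of an affine cover of $Y$. Locally on $S^{\an}$, the eigenspaces of $P^2$ below a small $\lambda>0$ form a continuous complex $\cH$ of finite rank. Compose the \v Cech--Dolbeault map given by a partition of unity, the map $\Pi$, and the spectral projection. This gives a continuous quasi-isomorphism $R\to\cH$, so $\det R\cong\det\cH$ is continuous. Now $\det\cH$ is also the standard chart for the determinant line bundle of $P$. The chart cancels the non-zero eigenspaces by $Q+Q^*$, whereas passing to cohomology cancels them by $Q+Q^*P^{-2}$. These two determinants differ by a positive factor.

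\medskip\noindent\emph{Step 3: the real structure.}
Under \eqref{hodge}, the Serre pairing \eqref{serre} is induced by the graded symmetric form $b(u,w)=\int_X\Omega\wedge\str(u\wedge w)$. Put $\epsilon_k=(-1)^{k(k-1)/2}$, so that
\begin{equation}\label{eps}
\epsilon_{k+l}=(-1)^{kl}\epsilon_k\epsilon_l,\qquad\epsilon_{4-k}=\epsilon_{-k}=(-1)^k\epsilon_k .
\end{equation}
Define an antilinear bundle map $J$ by $b(Ju,w)=\epsilon_k\langle w,u\rangle$ for $u$ of total degree $k$. Our choice of density, normalized by a constant, makes $J$ antiunitary. Graded symmetry of $b$ and \eqref{eps} give $\langle Ju,w\rangle=\langle Jw,u\rangle$, so $J^2=1$. By Stokes' theorem,
\[
b(QJu,w)=(-1)^{k-1}b(Ju,Qw)=\epsilon_{k-1}\langle w,Q^*u\rangle=b(JQ^*u,w).
\]
Hence $J$ commutes with $P$.

By \eqref{eps}, $J$ is the tensor product of the maps defined by the same rule on $\Lambda^{0,*}$ and on $G$. The first commutes with Clifford multiplication, and its fixed points are the real spinors of the spin structure given by $\Omega$. For the second, identify $\bar E$ with $E^\vee$ by $\bar a\mapsto\epsilon_{|a|}\langle\,\cdot\,,a\rangle$. This intertwines the endomorphisms $\delta$. For unit vectors $a\in E^k$ and $a'\in E^l$,
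\[
\str\big((a'\otimes\bar a)\circ(a\otimes\bar a')\big)=(-1)^l\epsilon_k\epsilon_l=(-1)^{kl}\epsilon_{k-l},
\]
so the second map is \eqref{flip}. Up to scale and real terms of order zero, $P$ is therefore the operator of Step 1 for the cycle $(E,\delta)$ on $X$.

On $J$-fixed vectors of $\ker P$, the form $b$ is real in even degree and imaginary in odd degree, by \eqref{eps}. The odd part has even dimension, since $b$ is skew and non-degenerate there. So the quadratic form $\phi$ is real on the real part of $\det\ker P$. If $\phi(u,u)=1$, exactly one of $u$ and $iu$ lies in this real line, and it orients the line. By Step 2, this defines a continuous isomorphism
\begin{equation}\label{first}
O^\omega|_E\cong\Or(P).
\end{equation}

\medskip\noindent\emph{Step 4: passing to $N$.}
Extend $E^{\mathrm{odd}}$ to $N$ using the folding map $N\to U$ and parallel transport along the collar. On $X\setminus Z$, the unitary part of $\delta$ identifies $E^{\mathrm{ev}}$ with $E^{\mathrm{odd}}$, and this extends $E^{\mathrm{ev}}$ too. There $\delta=\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$ with $p>0$. Modify $p$ outside $W$ so that it extends positively over $N\setminus Z$. The resulting cycle $\tilde E$ is the extension by zero of $\Gamma^{\cs}(E)$.

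Choose the metric on $N$ and the terms of order zero so that $\tilde P=P_{\tilde E}$ equals $P$ on $W$. By Step 1, $\Or(\tilde P)$ is the fibre of $(\Gamma^{\cs})^*O^{\cs}$ at $E$. On the sum of the two $L^2$ spaces, with the grading of the second reversed, consider the real odd Fredholm operators
\[
F_m=\begin{pmatrix}P&m\beta\\ m\beta&-\tilde P\end{pmatrix},\qquad0\le m\le t .
\]
The off-diagonal entries of $F_m^2$ are $\pm m$ times Clifford multiplication by $d\beta$. So \eqref{est} gives
\begin{equation}\label{exc}
\|F_mu\|^2\ge t^2\|\delta u\|^2+m^2\|\beta u\|^2-C't\|u\|^2 .
\end{equation}
Since $\delta^2+\beta^2$ is uniformly positive, $F_t$ is invertible for $t\gg0$. Transport from $m=t$ to $m=0$ trivializes $\Or(F_0)=\Or(P)\otimes\Or(\tilde P)^*$. Together with \eqref{first}, this gives an isomorphism, continuous in families,
\[
\mathfrak I_E:(\Gamma^{\cs})^*O^{\cs}|_E\cong O^\omega|_E .
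\]

\medskip\noindent\emph{Step 5: independence of choices.}
The metrics, connections, cut-off function, extension of $p$ and terms of order zero range over convex sets, and $t$ is any sufficiently large number. As $\mathfrak I_E$ is continuous in these data, it does not depend on them.

It remains to show that $\mathfrak I$ is compatible with quasi-isomorphisms, which can be checked at points. First consider $E\subset E\oplus A$ with $A$ acyclic. This adds to $P$, $\tilde P$ and every $F_m$ a summand that is invertible by \eqref{est} and \eqref{exc}, so $\mathfrak I$ is unchanged. Mapping cylinders reduce the general case to inclusions $E\subset E\oplus A$ where the target has differential $\left(\begin{smallmatrix}d&c\\0&d_A\end{smallmatrix}\right)$ and $A$ is acyclic. Replacing $c$ by $zc$ gives a family of quasi-isomorphisms over $z\in\mathbb A^1$. Compatibility holds at $z=0$, hence at $z=1$ by continuity. The isomorphisms $\mathfrak I_E$ therefore descend to $\M_X^{\tp}$.
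\end{proof}

\section{Complexes identified at infinity and stable pairs}\label{sec:pairs}

We recall the objects in Theorem \ref{pairs}. A family in $\M_{Y,D}$ over $S$ consists of perfect complexes $E,F$ on $Y\times S$ and an isomorphism between their restrictions to $D\times S$. For a divisor $A$ supported on $D$, put
\[
\Sigma_A=\det R\pi_*\big(E_1^\vee\otimes E_2(A)\big)\otimes\det R\pi_*\big(F_1^\vee\otimes F_2(A)\big)^{-1}.
\]
For each component $D_i$ of $D$, the sequence $0\to\cO(A-D_i)\to\cO(A)\to\cO(A)|_{D_i}\to0$ gives an isomorphism $\Sigma_{A-D_i}\cong\Sigma_A$, because the contributions of $E$ and $F$ on $D_i$ cancel. Let $K$ be the divisor of $\Omega$ on $Y$. A chain of these steps and their inverses gives $\tau:\Sigma_0\to\Sigma_K$. Serre duality on $Y$ gives pairings $\phi_A$ of $(\Sigma_A)_{s,t}$ with $(\Sigma_{K-A})_{t,s}$. Then $O^{\bowtie}=O(\phi)$ for $\phi(u,w)=\phi_0(u,\tau w)$.

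On the topological side, extend $E|_U$ and $F|_U$ to classes $\tilde E$ and $\tilde F$ on $N$ by placing a copy of $E|_U$ on $-U$ in both cases. The bundle $\Gamma^*D_O^{\cC}$ has fibre $O_N|_{\tilde E}\otimes O_N^*|_{\tilde F}$.

\begin{proof}[Proof of Theorem \ref{pairs}]
We first show that $\phi$ is symmetric. Write $\doteq$ for equality up to a locally constant factor. The steps for $D_i\neq D_j$ commute up to sign. Indeed, either composite is the cancellation over the subscheme $D_i+D_j\subset D$, computed using a filtration that the identification of $E$ with $F$ preserves. So the order of the steps in $\tau$ is immaterial.

Serre duality takes the exact triangle for $(A-D_i,A)$ to the one for $(K-A,K-A+D_i)$, and pairs the third terms by Serre duality on $D_i$. This last pairing is the same for $E$ and $F$, so it cancels. Each step therefore respects the pairings $\phi_A$, and
\[
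\phi_0(u,\tau w)\doteq\phi_K(\tau u,w)\doteq\phi_0(w,\tau u),
\]
the second relation being cyclicity of the trace.

The gluing in Lemma \ref{loops} commutes with restriction to $D$, so that lemma holds for $\M_{Y,D}$. Along a loop, let $y\in K^0(Y\times S^1)$ be the class of $F$, and let $x\in K^0_{\cs}(X\times S^1)$ be the difference class of $E$ and $F$. Define $\chi_Y$ by \eqref{euler} with $\td(Y)$ in place of $\hat A$. By Lemma \ref{torus}, (R1) and the symmetry of $\chi_X$, the monodromy of $O^{\bowtie}$ is the parity of
\[
\chi_Y(x+y,x+y)-\chi_Y(y,y)=\chi_X(x,x)+2\chi_X(x,y|_X).
\]
The class $\tilde E-\tilde F$ is the extension of $x$ by zero. By (G2) and Proposition \ref{gauge}, $\Gamma^*D^{\cC}_O$ also has monodromy $\chi_X(x,x)$ modulo $2$. So the two bundles are isomorphic, and by Lemma \ref{parity} they are trivializable under Assumption \ref{ass}.

Finally, a family of stable pairs or of proper subschemes gives a complex $I=(\cO_Y\to\mathcal F)$ that equals $\cO_Y$ near $D$. Hence $(I,\cO_Y)$ is a family in $\M_{Y,D}$. Since $I$ has rank one, the trace splits
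\[
R\Hom(I,I(A))=R\Hom(I,I(A))_0\oplus R\Gamma(\cO_Y(A)),
\]
compatibly with the steps above and with Serre duality. The second summand cancels in $\Sigma_A$. So $O^{\bowtie}$ pulls back to the orientation bundle of $\det R\Hom(I,I)_0$, which is therefore trivializable.
\end{proof}

\begin{remark}
Let $Y$ be a smooth projective 4-fold with a square root $\Theta$ of $K_Y$. Then $\det R\pi_*(E_1^\vee\otimes E_2\otimes\Theta)$ has a symmetric pairing, and $\ch(\Theta)\td(Y)=\hat A(Y)$. The proof in \S\ref{sec:i} applies unchanged and gives the orientability statement of \cite[Theorem 1.2]{Bo}.
\end{remark}

\end{document}
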